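\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Perfect broadband invisibility of causal\\ isotropic media in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct causal and stable isotropic media that scatter no electromagnetic wave with wavenumber $k\leq\alpha$, whatever its direction and polarization. The bandwidth $\alpha$ is arbitrary and the invisibility is exact. The earlier criteria for this effect, due to Loran and Mostafazadeh, are met by no inhomogeneous medium whose response in time is both real and causal, as we show. Our media have such a response. They are spherically symmetric and impedance-matched, have weak gain and loss, and approach vacuum faster than any preassigned power of the distance. Their profile inside a given ball can be prescribed, up to a small coupling constant and a fixed dispersive factor, so that the exterior acts as an exact broadband cloak. The construction replaces the scattering data for the whole band by a complex-momentum amplitude that is holomorphic in $k$, and makes this amplitude vanish through a convergent iteration.
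\end{abstract}

\section{Introduction}

The existence of inhomogeneities that no wave can detect is an old question of scattering theory. At a single energy there are real transparent potentials with slowly decaying tails \cite{newton,sabatier}, and in two dimensions even rapidly decaying ones \cite{GN}. Invisibility on an interval of energies is much more restrictive. Grinevich and Novikov have shown that no nonzero real potential has this property \cite{GN}. For electromagnetic (EM) waves, causality and passivity limit the bandwidth of cloaks \cite{miller,hashemi,CM}, and the recent review \cite{MM} argues that a finite, causal, and stable scatterer can be perfectly invisible only at a discrete set of frequencies.

Media of infinite extent that have gain and loss behave differently. Planar profiles with a one-sided Fourier transform do not reflect waves incident from one side \cite{horsley}. Loran and Mostafazadeh have used such profiles to obtain perfect omnidirectional invisibility for $k\leq\alpha$, first in two dimensions \cite{LM17} and then for EM waves in isotropic three-dimensional media \cite[Theorems 3 and 4]{LM19}. The most general result of this kind that we know is \cite[Theorem 2]{LM24}. It allows anisotropy and requires the Fourier transform of the inhomogeneity to vanish in a half-space.

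These results treat each frequency separately, whereas the permittivity of a material is the Fourier transform of a real response function that vanishes for negative times. The supplement of Ref.~\cite{LM23} observes that one-sided profiles are compatible with the second of these requirements. Once we also impose the first, only vacuum remains (Theorem~1 below). It has therefore been open whether a causal isotropic medium can be perfectly invisible on a band. In this article we show that it can.

Our method draws on Faddeev's generalized scattering amplitude \cite{faddeev} and the $\bar\partial$-equation it satisfies \cite{BC,NA,HN,novikov05}. Novikov has used a non-overdetermined restriction of this amplitude to solve an inverse problem for small potentials at zero energy \cite{novikov06}. We choose a restriction that is holomorphic in $k$ and whose vanishing implies transparency throughout the band. The passage to Maxwell's equations uses Debye potentials \cite{BW} and Pinney's solution of the Ermakov equation \cite{pinney}.

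In Sec.~2 we define causal and stable media and show why the known criteria exclude them. In Sec.~3 we state our invisibility theorem. In Secs.~4 and 5 we reduce it to a scalar problem and derive a criterion for transparency. In Sec.~6 we construct the media, and in Sec.~7 we present our concluding remarks. The appendices contain the proofs of three lemmas.

\section{Basic setup for scattering by causal media}

Consider an isotropic medium with relative permittivity $\varepsilon(\br,k)$ and relative permeability $\mu(\br,k)$, where $k=\omega/c$. Suitably scaled time-harmonic fields satisfy
\be
\nabla\times\bE=ik\mu\bH,\qquad \nabla\times\bH=-ik\varepsilon\bE .
\label{maxwell}
\ee
We write $\eta_f:=f-1$, $\la x\ra:=(1+|x|^2)^{1/2}$, and $\K:=\{k\in\C\,|\,\IM k\geq0\}$. The Fourier transforms in one and three dimensions are $\tilde f(p):=\int dx\,e^{-ipx}f(x)$ and $\check f(\bq):=\int d^3r\,e^{-i\bq\cdot\br}f(\br)$.

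\begin{itemize}
\item[]{\em Definition 1:} A {\em causal family} in a Banach space $Y$ of functions is a bounded continuous map $\K\ni k\mapsto u(\cdot,k)\in Y$ that is holomorphic for $\IM k>0$ and obeys the reality condition $u(\cdot,-k^*)=u(\cdot,k)^*$. A medium is {\em causal} if $\eta_\varepsilon$ and $\eta_\mu$ are causal families in $L^1\cap L^\infty$ that tend to zero as $|k|\to\infty$.
\end{itemize}

Let $\cH_\pm:=\{f\,|\,\la\br\ra^{\pm4}f\in L^2(\R^3)\}$, and let $G^+$ be convolution with $e^{ikr}/4\pi r$. With $\bP:=\eta_\varepsilon\bE$ and $\bM:=\eta_\mu\bH$, the scattering problem takes the form
\be
\begin{aligned}
\bE&=\bE_{\rm i}+(k^2+\nabla\nabla\cdot)\,G^+\bP+ik\nabla\times G^+\bM,\\
\bH&=\bH_{\rm i}+(k^2+\nabla\nabla\cdot)\,G^+\bM-ik\nabla\times G^+\bP .
\end{aligned}
\label{LS}
\ee
We abbreviate this as $\Psi=\Psi_{\rm i}+\bG\eta\Psi$, where $\Psi:=(\bE,\bH)$. For $k\in\K$ the kernel of $G^+$ is bounded by $1/4\pi r$, and $\nabla^2G^+=-k^2G^+-1$. The standard elliptic estimate in weighted $L^2$ spaces then gives
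\be
\|\bG\|_{\cH_+\to\cH_-}\leq C\la k\ra^3 .
\label{Gbound}
\ee
For $k>0$ the vector scattering amplitude is
\be
\mathbf{F}=\frac{1}{4\pi}\left[k^2\check\bP-\bq\,(\bq\cdot\check\bP)-k\,\bq\times\check\bM\right]_{\bq=\bk_{\rm s}},
\label{F}
\ee
where $\bk_{\rm s}$ is the scattered wave vector.

\begin{itemize}
\item[]{\em Definition 2:} A medium with $\eta_\varepsilon,\eta_\mu=O(\la\br\ra^{-8})$ is {\em stable} if $1-\bG\eta$ has an inverse on $\cH_-$ that is bounded uniformly in $k\in\K$. It is {\em invisible} at $k>0$ if $\mathbf{F}=0$ for all incident plane waves and all $\bk_{\rm s}$.
\end{itemize}
Stability rules out growing modes and spectral singularities.

\begin{itemize}
\item[]{\em Theorem 1:} Let $f$ be the permittivity or permeability of a causal medium, and $I\subset\R^+$ be an open interval. Each of the following conditions implies $f\equiv1$.
\begin{enumerate}
\item For each $k\in I$ there is a unit vector $\mathbf{u}$ such that $\check\eta_f(\bq,k)=0$ for $\mathbf{u}\cdot\bq\leq0$.
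\item $\eta_{1/f}$ is also a causal family in $L^1\cap L^\infty$, and $\int d^3r\,\eta_f=\int d^3r\,\eta_{1/f}=0$ for $k\in I$.
\end{enumerate}
\item[]{\em Proof:} A scalar function that is continuous on $\K$, holomorphic in its interior, and zero on $I$ vanishes identically. Under Condition~1 this applies to $\check\eta_f(\bq,k)\check\eta_f(-\bq,k)$ for each $\bq$. Hence one factor vanishes for all $k$. So does the other, because $\check\eta_f(-\bq,k)=\check\eta_f(\bq,-k^*)^*$.

Under Condition~2 it applies to $\int d^3r\,(\eta_f+\eta_{1/f})=\int d^3r\,\eta_f^2/f$. If $k=it$ with $t$ large, $f$ is real and positive. Thus $\eta_f(\cdot,it)=0$ for large $t$, and $\eta_f\equiv0$.~$\square$
\end{itemize}
The hypotheses of \cite[Theorem 4]{LM19} and \cite[Theorem 2]{LM24} imply Condition~1, whose proof applies equally to each entry of a tensor. The hypothesis of \cite[Theorem 3]{LM19} implies that both integrals in Condition~2 vanish.

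\section{Perfect broadband invisibility of causal media}

Fix a wavenumber $\alpha>0$, a radius $a>0$, and an integer $s\geq8$. Introduce the dispersive factor
\[
b(k):=\frac{-i(k/\alpha)(1-k^2/\alpha^2)}{(1-ik/\alpha)^4},
\]
and the Hilbert spaces
\[
Z:=\{f\,|\,\la x\ra^{s+1}f\in H^{s+3}(\R)\},\qquad
Z_0:=\{f\in Z\,|\,f\text{ is even},\ \tilde f=0\text{ on }[-2\alpha,2\alpha]\},
\]
where $H^j$ denotes the Sobolev space of order $j$. We identify an even function $f$ with the radial function $f(r)$ on $\R^3$. Then
\be
\check f(q)=-\frac{2\pi}{q}\,\tilde f'(q).
\label{radial}
\ee
The profiles in $Z_0$ are therefore invisible for $k\leq\alpha$ in the first Born approximation. Our main result is that a second-order correction makes them exactly invisible while preserving causality.

\begin{itemize}
\item[]{\em Theorem 2:} There is an integer $L_0$, depending only on $s$, with the following property. Let $L\geq L_0$ be an integer and $\xi$ be a causal family in $Z_0$. For every sufficiently small real $\fz$ there is a causal and stable medium with
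\be
\varepsilon=\mu=n(r,k)=1+\fz\,b(k)^L\xi(r,k)+\delta n(r,k)
\label{n}
\ee
such that:
\begin{enumerate}
\item the medium is invisible at every $k\in(0,\alpha]$;
\item $|\partial_r^j\delta n|\leq C\fz^2|b(k)|^L\la r\ra^{-s}$ for $0\leq j\leq s$ and $k\in\K$, with $C$ independent of $\fz$;
\item $\delta n=0$ for $r\leq a$.
\end{enumerate}
\end{itemize}
By Statement~2, the medium differs from vacuum whenever $\xi\neq0$ and $\fz\neq0$ is small. Its response function is real and continuous, and vanishes for $t\leq0$. A $k$-independent example of $\xi$ is
\[
\xi(r)=\cos(3\alpha r)\left[\frac{\sin(\alpha r/(s+2))}{\alpha r/(s+2)}\right]^{s+2}.
\]

The behavior of $\xi$ in a bounded region is unrestricted. We prove the following lemma in Appendix~C.
\begin{itemize}
\item[]{\em Lemma 1:} There is a bounded linear map $\cE$ from the even functions in $H^{s+3}(-a,a)$ to $Z_0$ that commutes with complex conjugation and satisfies $\cE u=u$ on $(-a,a)$.
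\end{itemize}
Setting $\xi=\cE\chi$ in Theorem~2, we obtain a cloaking theorem.
\begin{itemize}
\item[]{\em Theorem 3:} Let $\chi$ be any causal family of even functions in $H^{s+3}(-a,a)$, and $L\geq L_0$. For small real $\fz$, the ball $r\leq a$ with $\varepsilon=\mu=1+\fz\,b^L\chi$ has an isotropic coating, with $\eta_\varepsilon=\eta_\mu=O(r^{-s})$, such that the coated ball is causal, stable, and invisible at every $k\in(0,\alpha]$.
\end{itemize}

\section{Reduction to a scalar problem}

From now on we use units in which $\alpha=1$, and put $\K':=\K\setminus\{0,\pm1\}$. Since $|1-ik|^2\geq1+|k|^2$ on $\K$, each of $\la k\ra$, $|k|^{-1}$, and $|k^2-1|^{-1}$ is at most $|b(k)|^{-1}$. The letter $K$ denotes a quantity of the form $C|b(k)|^{-M}$, where $M$ depends only on $s$, and $C$ only on $s$ and $a$. These constants may increase from one formula to the next.

Let $\cX:=\{f\,|\,\la x\ra^{s+1}f\in H^{s+1}(\R)\}$, with norm $\|\cdot\|$, and let $X$ be its even subspace. The Fourier transform is an automorphism of both spaces, and $|f^{(j)}(x)|\leq C\|f\|\la x\ra^{-s-1}$ for $j\leq s$.

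\begin{itemize}
\item[]{\em Definition 3:} A map $B(k,V)$ with values in a Banach space of even functions is {\em quadratically small} if it is defined and continuous for $k\in\K'$ and $V\in X$ with $\|V\|<1/K$, is holomorphic in $V$ and (for $\IM k>0$) in $k$, has norm at most $K\|V\|^2$, and satisfies $B(-k^*,V^*)=B(k,V)^*$.
\end{itemize}

\subsection{From a potential to a refractive index}

For $U\in\cX$ define
\be
(\Lambda U)(x):=\frac{1}{2ik}\left[\int_{-\infty}^x dy\,U(y)+\int_x^\infty dy\,e^{2ik(y-x)}U(y)\right].
\label{Lambda}
\ee
Differentiation gives
\be
(\Lambda U)'(x)=-\int_0^\infty dy\,e^{2iky}U(x+y),\qquad (\Lambda U)''+2ik(\Lambda U)'=U.
\label{Lambda2}
\ee
Hence $K\|U\|$ bounds $\Lambda U$ and its first $s+1$ derivatives uniformly, and also bounds $\Lambda U$ in $H^{s+3}(-a,a)$.

Suppose that $k$ is real and $\tilde U(0)=\tilde U(-2k)=0$. Then each integral in (\ref{Lambda}) and (\ref{Lambda2}) can be converted into one over the half-line from $x$ that points away from the origin. In this case
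\be
|(\Lambda U)^{(j)}(x)|\leq K\|U\|\la x\ra^{-s},\qquad 0\leq j\leq s.
\label{decay}
\ee

For $V\in X$ with $\|V\|<1/K$, the Neumann series solves $W=V+V\Lambda W$ in $\cX$, and $\|W-V\|\leq K\|V\|^2$. We set
\be
\nu:=1+\Lambda W,\qquad n(x):=\frac{1}{\nu(x)\nu(-x)} .
\label{nu}
\ee
Then $W=V\nu$, and $\psi(x):=e^{ikx}\nu(x)$ solves $-\psi''+V\psi=k^2\psi$ on the line. For real $k$, (\ref{Lambda}) shows that its transmission and reflection amplitudes are
\[
\mathcal{T}=1+\frac{\tilde W(0)}{2ik},\qquad \mathcal{R}=\frac{\tilde W(-2k)}{2ik}.
\]

The function $W$ need not be even. To keep track of $\mathcal T$ and $\mathcal R$ by an even function, we define $Q(k,V)\in X$ through
\[
\tilde V(p)+\tilde Q(p):=\frac{\tilde W(p)+\tilde W(-p)}{2}-\frac{p\,(4k^2+1)}{4k\,(p^2+1)}\left[\tilde W(p)-\tilde W(-p)\right].
\]
Replacing $W$ by $V$ on the right-hand side gives $\tilde V$. Therefore $Q$ is quadratically small; its continuity in $k$ follows from dominated convergence. Moreover,
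\be
\tilde W(0)=(\tilde V+\tilde Q)(0),\qquad \tilde W(-2k)=(\tilde V+\tilde Q)(2k)\quad\text{for real }k.
\label{Q}
\ee

Now let $k$ be real and $\mathcal T=1$. The Wronskian of $\psi(-x)$ and $\psi(x)$ is then $2ik$. Their product $g=1/n$ consequently satisfies $2gg''-g'^2-4k^2=4(V-k^2)g^2$, which we can write as
\be
V=n^{1/2}\,(n^{-1/2})''+k^2(1-n^2).
\label{ermakov}
\ee

\subsection{From transparency to electromagnetic invisibility}

Next, regard $V$ as a radial potential on $\R^3$. For $k>0$ and $\|V\|<1/K$, let
\[
\sT^+:=V(1+G^+V)^{-1},\qquad t(\bk_{\rm s},\bk_{\rm i}):=\int d^3r\,e^{-i\bk_{\rm s}\cdot\br}\,\sT^+e^{i\bk_{\rm i}\cdot\br}.
\]
We call $V$ {\em transparent} at $k$ if $t=0$ for all $|\bk_{\rm s}|=|\bk_{\rm i}|=k$.

\begin{itemize}
\item[]{\em Lemma 2:} Suppose that $V$ is transparent at $k>0$ and $\tilde W(0)=0$. Then $\tilde W(-2k)=0$. If the medium $\varepsilon=\mu=n(r)$ is stable, it is invisible at $k$.

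\item[]{\em Proof:} Let $Y$ be a spherical harmonic of degree $l$, and write $(1+G^+V)^{-1}[j_l(kr)Y]=\psi_l(r)Y$. Transparency implies $\int_0^\infty dr\,r^2j_lV\psi_l=0$. The radial Lippmann--Schwinger equation therefore becomes
\[
\psi_l(r)-j_l(kr)=-ik\int_r^\infty dr'\,r'^2\left[j_l(kr)h_l(kr')-h_l(kr)j_l(kr')\right]V(r')\psi_l(r'),
\]
where $j_l$ and $h_l$ are the spherical Bessel and outgoing Hankel functions. This difference and its derivative are $O(r^{-s-1})$.

For $l=0$, $r\psi_0$ solves the one-dimensional equation, vanishes at $0$, and is asymptotic to $\sin(kr)/k$. It is proportional to $\psi(r)-\psi(-r)$, which is asymptotic to $(\mathcal T-\mathcal R)e^{ikr}-e^{-ikr}$. Thus $\mathcal T-\mathcal R=1$, and $\mathcal T=1$ gives $\mathcal R=0$. By (\ref{decay}), $n-1$ and its first $s$ derivatives are $O(r^{-s})$.

For $l\geq1$ put
\[
\bE:=\nabla(n^{1/2}\psi_lY)\times\br,\qquad \bH:=\frac{\nabla\times\bE}{ikn}.
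\]
These fields solve (\ref{maxwell}) if $u:=rn^{1/2}\psi_l$ obeys
\[
n(u'/n)'+\left[k^2n^2-l(l+1)/r^2\right]u=0 .
\]
In view of (\ref{ermakov}), this is the radial Schr\"odinger equation for $r\psi_l$. The fields are continuous at the origin. They differ from the vacuum multipole $\Psi_{\rm i}$, given by the same formulas with $n=1$ and $\psi_l=j_l$, by a square-integrable field.

According to (\ref{maxwell}), $q^2-k^2$ times the Fourier transform of $\bE-\bE_{\rm i}$ equals the bracket in (\ref{F}). This bracket is a $C^1$ function of $\bq$, because $\bP,\bM\in\cH_+$. Square-integrability forces it to vanish for $q=k$, and the same argument applies to $\bH$. Hence $(\bE,\bH)$ solves (\ref{LS}) and has $\mathbf F=0$. Since $\varepsilon=\mu$, so does $(\bH,-\bE)$.

By stability, $\mathbf F$ is a bounded linear function of $\Psi_{\rm i}\in\cH_-$. It vanishes on the multipoles of both types, and the multipole expansion of a plane wave converges in $\cH_-$.~$\square$
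\end{itemize}

\section{A holomorphic criterion for transparency}

For potentials with power-law tails, the amplitude $t$ has in general no analytic continuation in $k$ away from the forward direction. We use Faddeev's amplitude in its place.

Write $\br=(\vec r,z)$. For $k\in\K\setminus\{0\}$, $\kappa\in[0,1]$, and $\vec p\in\R^2$, let $m:=\sqrt{k^2-\kappa^2}$ and $\varpi:=\sqrt{k^2-|\vec p|^2}$. We take the roots with positive imaginary part for $\IM k>0$ and extend them by continuity. Let $G$ be the operator that, after Fourier transformation in $\vec r$, acts by convolution in $z$ with
\be
\Gamma(\vec p,z):=\frac{ie^{-imz}}{2\varpi}\left[e^{i\varpi|z|}-\theta(\kappa-|\vec p|)\,e^{i\varpi z}\right],
\label{Gamma}
\ee
where $\theta$ is the step function. We have $\IM\varpi\geq\IM m$ for $|\vec p|>\kappa$ and the opposite inequality for $|\vec p|<\kappa$, so that $|\Gamma|\leq|\varpi|^{-1}$. If $\IM m>0$, $G$ is the Fourier multiplier $(|\vec p|^2-\kappa^2+p_z^2+2mp_z)^{-1}$. The operator $G$ commutes with rotations about the $z$-axis and reflections in planes containing it, and $k\to-k^*$ conjugates its kernel.

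\begin{itemize}
\item[]{\em Lemma 3:} Let $\|f\|_R:=R^{1/2}\|\la\br/R\ra f\|_{L^2}$. For all $R,R'\geq1$ and $\kappa\in[0,1]$,
\be
\left|\int d^3r\,f'\,Gf\right|\leq K\|f\|_R\|f'\|_{R'} .
\label{agmon}
\ee
As an operator from $\cH_+$ to $\cH_-$, $G$ is norm-continuous in $(k,\kappa)$ and holomorphic in $k$ for $\IM k>0$.
\end{itemize}
We give the proof in Appendix~A. It follows that for $\|V\|<1/K$ the operator $\sT:=V(1+GV)^{-1}$ maps $\cH_-$ to $\cH_+$ with norm at most $C\|V\|$. For $|\vec p|=|\vec p\,'|=\kappa$ we define
\[
h_\kappa(q):=\int d^3r\,e^{-i\vec p\,'\cdot\vec r}\,\sT e^{i\vec p\cdot\vec r},\qquad q:=|\vec p\,'-\vec p|\in[0,2\kappa].
\]
By symmetry the integral depends on $\vec p$ and $\vec p\,'$ only through $q$. The next lemma, which we prove in Appendix~B, shows that the single value $\kappa=1$ controls the whole band.

\begin{itemize}
\item[]{\em Lemma 4:} Let $0<k<1$ and $\|V\|<1/K$. If $h_1(q)=0$ for all $q\in[0,2]$, then $V$ is transparent at $k$.
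\end{itemize}

To solve $h_1=0$ by iteration, we need its nonlinear part to be as smooth in $q$ as $\check V$ is.

\begin{itemize}
\item[]{\em Lemma 5:} $N(k,V):=h_1-\check V$, extended as an even function of $q$, is a quadratically small map into $H^s(-2,2)$.

\item[]{\em Proof:} Let $(\rho,\varphi)$ be the polar coordinates of $\vec r$, and $\phi_j:=J_j(\rho)e^{ij\varphi}$. Expand both plane waves in the $\phi_j$ and use $\sT-V=-VGV+VG\sT GV$. The cosine of the angle between $\vec p$ and $\vec p\,'$ is $1-q^2/2$. We thus find
\[
N(q)=\sum_{j\in\mathbb{Z}}(-1)^ja_j\,T_{2|j|}(q/2),\qquad
a_j=a_{-j}=\int d^3r\,\phi_j^*V\,(G\sT G-G)\,V\phi_j ,
\]
where the $T_l$ are the Chebyshev polynomials.

We apply (\ref{agmon}) with $R=R'=\la j\ra$ to the term containing $G$ alone. In the other term we apply it twice, with the scales $\la j\ra$ and $1$. This gives $|a_j|\leq K\|V\phi_j\|_{\la j\ra}^2$. Parseval's identity for the $l$-th derivative of $e^{i\rho\sin\varphi}$ with respect to $\varphi$ shows that $\sum_j\la j\ra^{2l}J_j(\rho)^2\leq C_l\la\rho\ra^{2l}$. Therefore
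\begin{align*}
\sum_j\la j\ra^{2s-1}|a_j|
&\leq K\int d^3r\,|V|^2\sum_j\left(\la j\ra^{2s}+r^2\la j\ra^{2s-2}\right)J_j(\rho)^2\\
&\leq K\int d^3r\,\la r\ra^{2s}|V|^2\leq K\|V\|^2 .
\end{align*}

The Bernstein and Markov inequalities give
\[
|T_l^{(i)}(x)|\leq C_i\min\{l^{2i},\,l^i(1-x^2)^{-i/2}\}.
\]
Integrating the square of this bound, we find $\|T_l\|_{H^s(-1,1)}\leq C\la l\ra^{2s-1}$. Hence $\|N\|_{H^s}\leq K\|V\|^2$. The series converges locally uniformly in $k$. The remaining properties follow from those of $G$.~$\square$
\end{itemize}

\section{Construction of the invisible media}

We look for a potential $V(\cdot,k)$ that satisfies $h_1=0$ and $\tilde W(0)=0$ for all $k\in\K'$. By Lemmas~2 and 4, this takes care of the band. For real $k$ outside the band we must separately ensure that $\mathcal R=0$, since otherwise $n$ would not tend to $1$ at infinity.

\subsection{The fixed-point equation}

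According to (\ref{radial}) and (\ref{Q}), the conditions $h_1=0$ and $\tilde W(0)=0$ hold if $\tilde V=A$ on $[-2,2]$, where
\[
A(p):=-\tilde Q(0)+\frac{1}{2\pi}\int_0^p dq\,q\,N(q).
\]
By Lemma~5, $A$ is quadratically small in $H^{s+1}(-2,2)$.

Let $P$ be the Taylor polynomial of degree $s$ of $(A+\tilde Q)(p)/(p^2-4k^2)$ at $p=2$, with the derivatives taken from the left. Its coefficients are bounded by $K\|V\|^2$, because $|k^2-1|^{-1}\leq K$. Choose a real $\beta\in C_0^\infty(\R)$ that equals $1$ near $2$, and define $B(k,V)$ by
\be
\tilde B(p):=\begin{cases}
A(p)&\text{for }|p|\leq2,\\
-\tilde Q(p)+(p^2-4k^2)\,\beta(|p|)P(|p|)&\text{for }|p|>2.
\end{cases}
\label{B}
\ee
The two expressions and their first $s$ derivatives agree at $p=\pm2$. Hence $B$ is a quadratically small map into $X$.

Next, introduce
\[
D:=-\tfrac12(\partial_x^2+4k^2),\qquad (\Lambda_{\rm e}U)(x):=(\Lambda U)(x)+(\Lambda U)(-x).
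\]
For even $U$ we have $2ik\,\Lambda_{\rm e}U(x)=\tilde U(0)+\int dy\,e^{2ik|x-y|}U(y)$. Because $e^{2ik|x|}/4ik$ is a fundamental solution of $\partial_x^2+4k^2$, it follows that
\be
\Lambda_{\rm e}Df=-f\qquad\text{for }f\in Z_0 .
\label{inverse}
\ee
The terms of first order in $V$ cancel in
\[
\Theta(k,V):=\big[\,n-1+\Lambda_{\rm e}(V-B)\big]\Big|_{(-a,a)},
\]
where $n$ is given by (\ref{nu}). Thus $\Theta$ is quadratically small in $H^{s+3}(-a,a)$.

Our equation for $V$ is
\be
V=D\xi_1+B(k,V),\qquad \xi_1:=\fz\,b^L\xi-\cE\Theta(k,V)\in Z_0 .
\label{fixed}
\ee
It has the form $V=V_0+B_1(k,V)$, where $B_1:=B-D\cE\Theta$ is quadratically small and
\[
V_0:=\fz\,b^LD\xi,\qquad \|V_0\|\leq C|\fz|\,|b|^{L-2}.
\]

\subsection{Proof of Theorem 2}

Let $K=C|b|^{-M}$ dominate the finitely many quantities denoted by $K$ in this proof and in the lemmas, and set $L_0:=M+5$. For small $\fz$ we have $\|V_0\|\leq1/16K$ on all of $\K'$.

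On the ball $\|V\|\leq2\|V_0\|$, $B_1$ has norm at most $\|V_0\|/4$. By Cauchy's estimate, its derivative there has norm at most $4K\|V\|\leq1/2$. The iteration $V\to V_0+B_1(k,V)$, started at $V_0$, therefore converges uniformly in $k\in\K'$. Each iterate is continuous on $\K'$, is holomorphic for $\IM k>0$, and obeys the reality condition. The same holds for the limit $V$ and for the corresponding $n$. In addition,
\be
\|W\|\leq C\|V_0\|,\qquad \|W-V_0\|\leq K\|V_0\|^2 .
\label{W}
\ee

\paragraph{Vanishing of the reflection amplitude.}
The Fourier transform of $D\xi_1$ is $\frac12(p^2-4k^2)\tilde\xi_1(p)$, which is zero on $[-2,2]$. Hence $\tilde V=A$ on this interval, so that $h_1=0$ and $\tilde W(0)=0$ for every $k\in\K'$. We claim that
\be
\tilde W(-2k)=0\qquad\text{for all real }k\in\K' .
\label{R0}
\ee
For $0<k<1$, Lemma~4 shows that $V$ is transparent, and Lemma~2 gives (\ref{R0}). The reality condition extends this to $-1<k<0$. For $|k|>1$, Eqs.~(\ref{B}) and (\ref{fixed}) show that on $|p|>2$ the function $\tilde V+\tilde Q$ is $p^2-4k^2$ times a continuous function. Now (\ref{R0}) follows from (\ref{Q}).

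\paragraph{Decay.}
By (\ref{nu}) and (\ref{inverse}),
\[
\frac1{n(x)}=1-\fz\,b^L\xi(x)+\Lambda_{\rm e}(W-V_0)(x)+(\Lambda W)(x)\,(\Lambda W)(-x).
\]
Define $\delta n$ by (\ref{n}). In view of (\ref{W}) and our choice of $L_0$,
\be
|\partial_x^j\delta n|\leq C\fz^2|b|^{L+1}\qquad\text{for }k\in\K',\quad j\leq s .
\label{dn}
\ee
For real $k$, the Fourier transforms of both $W$ and $V_0$ vanish at $0$ and $-2k$. We can then apply (\ref{decay}) to $W$ and $W-V_0$, which adds a factor $\la x\ra^{-s}$ to the right-hand side of (\ref{dn}).

For fixed $x$, the function $b^{-L}\partial_x^j\delta n$ is holomorphic for $\IM k>0$. By (\ref{dn}) it extends continuously to $\K\cup\{\infty\}$, with the value zero at $0$, $\pm1$, and $\infty$. The maximum principle carries its bound $C\fz^2\la x\ra^{-s}$ from the real axis to $\K$. This proves Statement~2. With $n:=1$ at $k=0,\pm1$, it also shows that the medium is causal.

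\paragraph{Stability and invisibility.}
As an operator from $\cH_-$ to $\cH_+$, $\eta$ has norm at most $C|\fz||b|^L\leq C|\fz|\la k\ra^{-3}$. By (\ref{Gbound}), $\|\bG\eta\|\leq1/2$ on $\K$ for small $\fz$, so the medium is stable. Lemma~2 now shows that it is invisible for $0<k<1$. At $k=1$ we have $n=1$. This proves Statement~1.

\paragraph{The profile in the ball.}
Equations (\ref{inverse}) and (\ref{fixed}) give $\Lambda_{\rm e}(V-B)=-\xi_1$. On $(-a,a)$ we therefore have
\[
\Theta=n-1-\xi_1=\delta n+\cE\Theta=\delta n+\Theta ,
\]
which is Statement~3.~$\square$

\section{Concluding Remarks}

We have shown that causality, reality, stability, and isotropy together allow perfect omnidirectional invisibility on an arbitrarily wide band. The media that achieve it are spherically symmetric, so the one-sided spectrum used in Refs.~\cite{LM17,LM19,LM24} is not needed.

They escape the known impossibility results \cite{miller,hashemi,CM,MM} because they have both an unbounded tail and gain. The presence of gain can be seen directly. For real $k\in\K'$, the Wronskian relation of Sec.~4.1 gives
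\[
\ln\frac{\nu(x)}{\nu(-x)}=2ik\int_0^x dr\,(n-1).
\]
Letting $x\to\infty$, we find $\int_0^\infty dr\,(n-1)=0$. Gain and loss thus balance along every ray from the center. They cannot both vanish at all frequencies, because a causal $\eta_\varepsilon$ that is real on the real axis is zero.

The invisibility is confined to the band in general. If $k>\alpha$ and $\check\xi(q,k)\neq0$ for some $q<2k$, the first Born term of $\mathbf F$ is nonzero. The medium then scatters at this $k$ for small $\fz\neq0$.

Our construction has limitations that the non-causal media of Ref.~\cite{LM19} do not share. The contrast must be small, although the invisibility holds to all orders in it. The medium must be magnetic, and it is given by a convergent iteration rather than in closed form. The objects hidden in Theorem~3 also carry the factor $b^L$, which vanishes at both ends of the band. Whether there are causal invisible media that are nonmagnetic, or have large contrast, remains open.

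\section*{Appendix A: Proof of Lemma 3}

We first prove continuity. Locally uniformly in $k$, the bound $|\varpi|^{-1}$ on $\Gamma$ is bounded in $L^{3/2}$ on compact subsets of $\R^2$ and is $O(|\vec p|^{-1})$ at infinity. Hence $\Gamma(\cdot,z)$ is continuous in $(k,\kappa)$ as an element of $L^1+L^\infty$, with norm bounded uniformly in $z$.

For $f\in\cH_+$, let $F(z)$ be the $L^2\cap L^\infty$ norm of the Fourier transform of $f(\cdot,z)$. Then $\|\la z\ra F\|_{L^2}\leq C\|f\|_{\cH_+}$. If $d(z)$ is the $L^1+L^\infty$ norm of the difference of two kernels $\Gamma(\cdot,z)$, the corresponding operators differ in norm by at most
\[
C\left[\int dz\,dz'\,d(z-z')^2\la z\ra^{-2}\la z'\ra^{-2}\right]^{1/2}.
\]
Dominated convergence gives norm-continuity. Holomorphy follows from that of $\Gamma$.

It now suffices to prove (\ref{agmon}) for $\IM k>0$. We adapt an argument of Agmon \cite{agmon}. Let $\zeta:=(\kappa,0,m)$ and $\sigma(\bq):=q^2+2\zeta\cdot\bq$. Up to conjugation by $e^{i\kappa x}$, $G$ is the multiplier $1/\sigma$.

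Put $\ell:=1+4|\zeta|$, and let $\gamma(\bq)=\gamma_0(\bq/\ell)$, where $\gamma_0\in C_0^\infty$ equals $1$ on the unit ball. Since $\zeta\cdot\zeta=k^2$,
\be
\frac1\sigma=\frac{1-\gamma}{\sigma}-\frac{\gamma}{k^2}+\frac1{k^2}\sum_{j=1}^3\frac{q_j+\zeta_j}{\sigma}\,(q_j+\zeta_j)\gamma .
\label{split}
\ee
For $q\geq\ell$ we have $|\sigma|\geq q^2/2$. The first two terms are therefore bounded by $K$, and they satisfy (\ref{agmon}) because $\|f\|_{L^2}\leq\|f\|_R$.

For the $j$-th term of the sum, let $\|f\|_{(j)}$ be the integral over $x_j$ of the $L^2$ norm of $f$ in the other two variables. The Cauchy--Schwarz inequality gives $\|f\|_{(j)}\leq\sqrt\pi\,\|f\|_R$. The multiplier $(q_j+\zeta_j)\gamma$ is convolution with a function of $L^1$ norm at most $C\ell$. It increases the translation-invariant norm $\|\cdot\|_{(j)}$ by at most this factor.

Finally, let $z_\pm$ be the roots of $\sigma$ as a polynomial in $q_j$. Then
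\[
\frac{2(q_j+\zeta_j)}{\sigma}=\frac{1}{q_j-z_+}+\frac1{q_j-z_-}.
\]
The real zeros of $\sigma$ lie on a circle, so $z_\pm$ are non-real for almost all values of the other two components of $\bq$. The inverse Fourier transform of $(q_j-z_\pm)^{-1}$ then has modulus at most $1$. By Plancherel's theorem in the other two variables, the bilinear form of $(q_j+\zeta_j)/\sigma$ is bounded by $\|f\|_{(j)}\|f'\|_{(j)}$. Substituting these estimates in (\ref{split}) proves (\ref{agmon}).~$\square$

\section*{Appendix B: Proof of Lemma 4}

For $0<\tau\leq\tau_0:=\sqrt{1-k^2}$, put $\kappa:=\sqrt{k^2+\tau^2}$, so that $m=i\tau$. The function $\mathcal M(\tau):=\max_q|h_\kappa(q)|$ is bounded, and $\mathcal M(\tau_0)=0$. We show that $\mathcal M\equiv0$ and then let $\tau\to0$.

\paragraph{The $\bar\partial$-equation.}
Let $\zeta\in\C^3$ satisfy $\zeta\cdot\zeta=k^2$ and $|\IM\zeta|=\tau$. Then $\RE\zeta\perp\IM\zeta$ and $|\RE\zeta|=\kappa$. The real zeros of $\sigma_\zeta(\bq):=q^2+2\zeta\cdot\bq$ form a circle of radius $\kappa$. Let $g_\zeta$ be the multiplier $1/\sigma_\zeta$. It is obtained from $G$ by a rotation and conjugation with a plane wave. For $\bq$ on the circle we thus have
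\[
h(\zeta,\bq):=\int d^3r\,e^{-i\bq\cdot\br}\,V(1+g_\zeta V)^{-1}1=h_\kappa(q).
\]

Take $\bq=(-q,0,0)$ and $\zeta=(q/2,\upsilon,i\tau)$, where $\upsilon:=\sqrt{\kappa^2-q^2/4}$ and $\tau<\tau_0$. Let $\zeta(w)$ be the result of rotating $\zeta$ about the $x$-axis by a small complex angle $w$. This preserves $\zeta\cdot\zeta$ and $\zeta\cdot\bq$, and $\zeta'(0)=(0,-i\tau,\upsilon)$.

Near the circle, the real and imaginary parts of $\sigma_{\zeta(w)}$ and the angle along the circle are coordinates that depend smoothly on $w$. The first two derivatives of $1/\sigma_{\zeta(w)}$ with respect to $\RE w$ and $\IM w$ are therefore distributions of order at most two there. Away from the circle they are bounded functions. Fourier transforms of elements of $\cH_+$ are of class $C^2$, so $g_{\zeta(w)}:\cH_+\to\cH_-$ is of class $C^1$ in $w$.

The identity $\partial_{\bar\sigma}\sigma^{-1}=\pi\delta(\sigma)$, with $\delta$ the delta function on $\C$, gives
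\[
\partial_{\bar w}\,\sigma_\zeta(\bq')^{-1}=2\pi(\bq'\cdot\zeta'^*)\,\delta(\sigma_\zeta(\bq')).
\]
For $\bq'$ on the circle we also have $g_\zeta e^{i\bq'\cdot\br}=e^{i\bq'\cdot\br}g_{\zeta+\bq'}$. Differentiating $(1+g_\zeta V)^{-1}$, we obtain the $\bar\partial$-equation of Refs.~\cite{BC,NA,HN}:
\[
\partial_{\bar w}h(\zeta,\bq)=-\frac1{4\pi^2}\int d^3q'\,(\bq'\cdot\zeta'^*)\,\delta(\sigma_\zeta(\bq'))\,h(\zeta,\bq')\,h(\zeta+\bq',\bq-\bq').
\]
Both amplitudes in the integrand have the same value of $\tau$, and $\delta(\sigma_\zeta)\,d^3q'$ is arc length divided by $4\kappa\tau$. Hence $|\partial_{\bar w}h|\leq C\mathcal M(\tau)^2/\tau$.

\paragraph{Propagation in $\tau$.}
Because $V$ is radial, $h$ does not depend on $\RE w$. Along $w=iy$ we therefore have $\partial_yh=-2i\partial_{\bar w}h$, while $d\tau/dy=\upsilon$. At fixed $q<2\kappa$ this gives
\[
|\partial_\tau h_\kappa(q)|\leq \frac{C\mathcal M(\tau)^2}{\tau\upsilon}.
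\]

Suppose that $\mathcal M(\tau_1)=0$ and $\tau<\tau_1$. If $q\leq2\kappa(\tau)$, then $\upsilon(\tau')^2\geq\tau'^2-\tau^2$ for $\tau'>\tau$. For $\tau\geq\tau_*>0$ it follows that
\[
\mathcal M(\tau)\leq C\int_\tau^{\tau_1}\frac{d\tau'\,\mathcal M(\tau')^2}{\tau'\sqrt{\tau'^2-\tau^2}}
\leq C\tau_*^{-3/2}\sqrt{\tau_1-\tau}\,\sup_{[\tau,\tau_1]}\mathcal M^2 .
\]
Since $\mathcal M$ is bounded, it vanishes on the part of $[\tau_*,\tau_1]$ that lies within a fixed distance of $\tau_1$, and this distance does not depend on $\tau_1$. Starting from $\tau_0$, we reach any $\tau_*>0$ in finitely many steps. The continuity statement of Lemma~3 then yields $h_\kappa=0$ for $\kappa=k$.

\paragraph{Return to real momenta.}
For $\kappa=k$ we have $m=0$, and (\ref{Gamma}) gives
\[
(G^+-G)f=\frac{i}{8\pi^2k}\int_{S_+}dS(\bq)\,e^{i\bq\cdot\br}\check f(\bq),
\]
where $S_+$ is the hemisphere $q=k$, $q_z>0$. Let $\bk_{\rm s}$ and $\bk_{\rm i}$ lie on its equator. The identity $\sT=\sT^++\sT^+(G^+-G)\sT$ and the vanishing of $h_k$ imply
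\[
0=t(\bk_{\rm s},\bk_{\rm i})+\frac{i}{8\pi^2k}\int_{S_+}dS(\bq)\,t(\bk_{\rm s},\bq)\int d^3r\,e^{-i\bq\cdot\br}\,\sT e^{i\bk_{\rm i}\cdot\br}.
\]
The last integral is bounded by $C\|V\|$. The amplitude $t$ depends only on the scattering angle, and every angle occurs between two points of the equator. Consequently $\sup|t|\leq C\|V\|\sup|t|$, and $t=0$ for $\|V\|<1/K$.~$\square$

\section*{Appendix C: Proof of Lemma 1}

Let $Z_1:=\{f\in Z\,|\,\tilde f=0\text{ on }[-2\alpha,2\alpha]\}$, and let $\mathsf r:Z_1\to H^{s+3}(-a,a)$ be the restriction map. We show that $\mathsf r$ is onto.

Choose a bounded extension operator $\mathsf e:H^{s+3}(-a,a)\to Z$. Let $\Pi$ be a Fourier multiplier whose symbol lies in $C_0^\infty$ and equals $1$ on $[-2\alpha,2\alpha]$. Then $(1-\Pi)\mathsf e$ maps into $Z_1$, and $\mathsf r(1-\Pi)\mathsf e$ is the identity minus a compact operator. The range of $\mathsf r$ thus contains a closed subspace of finite codimension, and so is closed.

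A functional that annihilates this range is a distribution supported in $[-a,a]$ whose Fourier transform vanishes outside $[-2\alpha,2\alpha]$. This Fourier transform is entire, so it is zero. Hence $\mathsf r$ is onto.

Let $\cE u$ be the preimage of $u$ of least norm. This defines a bounded linear map. By uniqueness it commutes with complex conjugation and with $x\to-x$. In particular, it maps even functions into $Z_0$.~$\square$

\end{document}
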